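\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rC}{\mathrm{C}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[A short proof of hyperfine splitting]{A short proof of hyperfine splitting for the dressed hydrogen atom in non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a hydrogen atom with electronic and nuclear spin $\frac12$ in non-relativistic QED, at small total momentum and small non-zero coupling. Amour and Faupin proved that its ground state has multiplicity less than $4$. We give a short, self-contained proof, based on the pull-through formula and a one-photon trial vector. It shows in fact that the multiplicity is at most $1$, which the same authors later obtained by a multiscale analysis.
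\end{abstract}

\maketitle

\section{Introduction}

When the electron and the nucleus of a hydrogen atom interact only through the Coulomb potential, their spins do not affect the energy, and the lowest level is four-fold degenerate. The magnetic interaction of the two spins separates this level into a singlet and a triplet. In Quantum Mechanics, this \emph{hyperfine splitting} follows from the perturbation theory of isolated eigenvalues. In non-relativistic QED the spins interact by exchanging photons. Since photons are massless, the unperturbed eigenvalue lies at the bottom of the continuous spectrum, and another argument is needed.

Let $H_g(P)$ be the Hamiltonian of the atom and the field at coupling $g$ and total momentum $P$, and let $E_g(P):=\inf\sigma(H_g(P))$. For small $g$ and $P$, Amour, Gr\'ebert and Guillot \cite{AGG} showed that $E_g(P)$ is an eigenvalue of multiplicity at most $4$. The main theorem of Amour and Faupin \cite{AF1} is that, if moreover $g\neq0$,
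\begin{equation}\label{eq:AF}
\dim\Ker(H_g(P)-E_g(P))<4.
\end{equation}
Their proof expands a Feshbach--Schur operator in a Neumann series at a $g$-dependent infrared scale. It also relies on \cite{AGG}, in particular for a bound on the number of photons in a ground state. In \cite{AF2} they proved that $E_g(P)$ is simple, by combining the Feshbach--Schur map with an induction over infrared cutoffs. We know of no other proof of \eqref{eq:AF}.

Here we prove directly that the dimension in \eqref{eq:AF} is at most $1$. We use no Feshbach--Schur map, series expansion or infrared cutoff, and we prove the photon number bound that we need. The only estimates taken from the literature are the usual relative bounds for field operators.

The ingredients have the following origins. The closest argument is that of Amour and Nourrigat \cite{AN}, who consider static spins coupled linearly to the quantized magnetic field. With a one-photon trial vector and a photon number bound, they bound the multiplicity of the ground state by that of the lowest eigenvalue of a second order matrix. We follow the same scheme. Their model has no moving charges, hence neither recoil nor the infrared singularity of the vector potential. To remove that singularity we write the current as a commutator with the position, an idea of Bach, Fr\"ohlich and Sigal \cite{BFS} which appears as a gauge transformation in \cite{GLL,AGG}. Recoil is handled in \cite{AGG} through a lower bound on $E_g(P-k)-E_g(P)$. We replace this by a one-line relative bound, which suffices because we apply the pull-through formula to soft photons only. The use of that formula to bound multiplicities is already in \cite{HS}, and our second order matrix is essentially the one of \cite{AF1,AF2}.

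\section{Definition of the model and statement of the main result}

\subsection{Definition of the model}

The Hilbert space at fixed total momentum is
\begin{equation*}
\cH:=\mathbb{C}^4\otimes\mathrm{L}^2(\mathbb{R}^3,\d r)\otimes\cH_\ph,
\end{equation*}
where $r$ is the relative position of the two particles and $\cH_\ph$ is the symmetric Fock space over $\mathrm{L}^2(\mathbb{R}^3\times\{1,2\})$, with vacuum $\Omega$. Scalar products are linear in the second argument. We omit the polarization index $\lambda$: thus $a(k)$ stands for $a_\lambda(k)$, and $\int\d k$ includes the sum over $\lambda=1,2$. The energy and the momentum of the field are
\begin{equation*}
H_\ph:=\int|k|\,a^*(k)a(k)\,\d k,\qquad P_\ph:=\int k\,a^*(k)a(k)\,\d k.
\end{equation*}
Let $\varepsilon^1(k),\varepsilon^2(k)$ be real orthonormal polarization vectors orthogonal to $k$, and fix an arbitrary ultraviolet cutoff $\Lambda>0$. With $f(k):=(2\pi)^{-1}|k|^{-1/2}\mathbf{1}_{|k|\le\Lambda}\,\varepsilon^\lambda(k)$, the fields are
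\begin{align*}
A(x)&:=\int f(k)\big[e^{-\i k\cdot x}a^*(k)+e^{\i k\cdot x}a(k)\big]\d k,\\
B(x)&:=-\i\int k\wedge f(k)\big[e^{-\i k\cdot x}a^*(k)-e^{\i k\cdot x}a(k)\big]\d k.
\end{align*}
The particles are labelled by $j\in\{\el,\n\}$. They have masses $m_j>0$, signs $q_\el:=1$ and $q_\n:=-1$, and Pauli matrices $\sigma^j=(\sigma_1^j,\sigma_2^j,\sigma_3^j)$ acting on the two factors of $\mathbb{C}^4=\mathbb{C}^2\otimes\mathbb{C}^2$. We put $M:=m_\el+m_\n$, $\mu:=m_\el m_\n/M$ and $p_r:=-\i\nabla_r$.

\subsection{The fiber Hamiltonian}

For $g\in\mathbb{R}$, $P\in\mathbb{R}^3$ and $\theta=(\theta_\el,\theta_\n)\in\mathbb{R}^2$, let
\begin{equation*}
p_j:=\frac{m_j}{M}(P-P_\ph)+q_jp_r,\qquad \pi_j:=p_j-gq_jA(\theta_jr),
\end{equation*}
and
\begin{equation}\label{eq:H}
H:=\sum_j\frac{1}{2m_j}\Big(\pi_j^2-gq_j\,\sigma^j\cdot B(\theta_jr)\Big)-\frac1{|r|}+H_\ph,\qquad E:=\inf\sigma(H).
\end{equation}
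The operator $H_g(P)$ of \cite{AF1,AF2} is $H$ with
\begin{equation}\label{eq:theta}
\theta=|g|^{2/3}\,(m_\el/M,\,-m_\n/M).
\end{equation}
It is convenient to keep $\theta$ independent of $g$. Since $k\cdot f(k)=0$, we have $H=H_0+gW_1+g^2W_2$, where
\begin{gather*}
H_0:=H_r+\frac{(P-P_\ph)^2}{2M}+H_\ph,\qquad H_r:=\frac{p_r^2}{2\mu}-\frac1{|r|},\\
W_1:=-\sum_j\frac{q_j}{m_j}\Big(A(\theta_jr)\cdot p_j+\frac12\sigma^j\cdot B(\theta_jr)\Big),\qquad W_2:=\sum_j\frac{A(\theta_jr)^2}{2m_j}.
\end{gather*}
The lowest eigenvalue $e_0=-\mu/2$ of $H_r$ is simple, with a radial normalized eigenfunction $\phi_0$, and the rest of the spectrum begins at $e_1>e_0$. For small $g$ and $P$, the operator $H$ is self-adjoint on $\cD:=D(H_0)$, and the ground state energy of $H_0$ is $E_0:=e_0+P^2/2M$, with eigenspace $\mathbb{C}^4\otimes\phi_0\otimes\Omega$ (Lemma \ref{lm:standard}). We denote by $P_0$ the orthogonal projection onto this eigenspace.

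\subsection{Main result}

\begin{theorem}\label{thm:main}
There is $\delta\in(0,1]$, depending only on $m_\el$, $m_\n$ and $\Lambda$, such that
\begin{equation*}
\dim\Ker(H-E)\le1
\end{equation*}
whenever $0<|g|\le\delta$, $|P|\le\delta$ and $|\theta|\le\delta$. In particular, \eqref{eq:AF} holds for all $0<|g|\le\delta^{3/2}$ and $|P|\le\delta$.
\end{theorem}

The idea is as follows. To each unit vector $u\in\Ran P_0$ we add its first order correction, and we apply $H-E_0$ to the result. The outcome has norm $O(g^2)$. To compute its scalar product with a ground state up to $O(|g|^3)$, it is therefore enough to know the ground state up to $O(|g|)$. This reduces the theorem to the simplicity of the lowest eigenvalue of a $4\times4$ matrix.

\subsection{Organization of the paper}

Section \ref{section:overlap} shows that every normalized ground state is within $O(|g|)$ of $\Ran P_0$. Section \ref{section:proof} computes the matrix and proves Theorem \ref{thm:main}. The standard relative bounds are in Appendix \ref{section:estimates}.

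From now on $|g|,|P|,|\theta|\le\delta$, and $\delta$ will be decreased finitely many times. The value $g=0$ is allowed until the last step. The letter $\rC$ stands for constants depending only on $m_\el,m_\n,\Lambda$, and $O(t)$ for a number or a vector of norm at most $\rC t$. We write
\begin{equation*}
K:=H-E\ge0,\qquad K_0:=H_0-E_0\ge0,\qquad \|\xi\|_\cD:=\|(K_0+1)\xi\|.
\end{equation*}

\section{The overlap with the unperturbed ground states}\label{section:overlap}

In this section $\psi$ is any unit vector in $\Ker K$. By \eqref{eq:KR},
\begin{equation}\label{eq:K0psi}
\|K_0\psi\|\le\rC|g|.
\end{equation}
This controls the atomic excitations and the photons of energy bounded away from zero, so the task is to count the soft photons. We introduce the relative velocity and the velocity of the center of mass,
\begin{equation*}
v:=\sum_j\frac{q_j}{m_j}\pi_j,\qquad V:=\frac1M\sum_j\pi_j=\frac1M\Big(P-P_\ph-g\sum_jq_jA(\theta_jr)\Big).
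\end{equation*}
The canonical commutation relations and $k\cdot f(k)=0$ give the pull-through formula
\begin{equation}\label{eq:pull}
a(k)K=L(k)a(k)+g\,w(k),
\end{equation}
to be used in the weak form \eqref{eq:weak} below, where
\begin{align}
L(k)&:=K+|k|+\frac{k^2}{2M}-k\cdot V,\label{eq:L}\\
w(k)&:=-\sum_j\frac{q_j}{m_j}\,e^{-\i\theta_jk\cdot r}\Big(f(k)\cdot\pi_j-\frac{\i}{2}\,\sigma^j\cdot(k\wedge f(k))\Big).\label{eq:w}
\end{align}
Inverting $L(k)$ costs a factor $|k|^{-1}$, while $w(k)\psi$ is of order $|k|^{-1/2}$, and $|k|^{-3/2}$ is not square integrable at $0$. The next lemma shows that the singular part of $w(k)\psi$ carries a factor $L(k)$.

\begin{lemma}\label{lm:dipole}
For $0<|k|\le\Lambda$, the vector $\zeta(k):=-\i(f(k)\cdot r)\psi$ belongs to $\cD$, and
\begin{equation*}
\zeta(k)=O(|k|^{-1/2}),\qquad w(k)\psi=L(k)\zeta(k)+O(|k|^{1/2}).
\end{equation*}
\end{lemma}

\begin{proof}
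We first show that, for $l=1,2,3$,
\begin{equation}\label{eq:dipole}
r_l\psi\in\cD,\qquad\|r_l\psi\|_\cD\le\rC,\qquad v_l\psi=\i Kr_l\psi.
\end{equation}
For $0<t\le1$, let $\psi_t:=t^{-1}(e^{\i tr_l}-1)\psi\in\cD$. From $e^{-\i tr_l}Ke^{\i tr_l}=K+tv_l+t^2/2\mu$ we get
\begin{equation*}
K\psi_t=e^{\i tr_l}(v_l+t/2\mu)\psi=O(1).
\end{equation*}
Now $K_0\ge H_r-e_0\ge\mu/2-|r|^{-1}$ and $\||r|^{-1}\psi_t\|\le1$. The Cauchy--Schwarz inequality and \eqref{eq:KR} then give
\begin{equation*}
\frac\mu2\|\psi_t\|\le\|K_0\psi_t\|+1\le\rC+\rC|g|\,\|\psi_t\|.
\end{equation*}
Hence $\|\psi_t\|\le\rC$, and $\|r_l\psi\|\le\rC$ by Fatou's lemma. As $t\to0$, dominated convergence gives $\psi_t\to\i r_l\psi$ and $K\psi_t\to v_l\psi$. Since $K$ is closed, this and \eqref{eq:KR} prove \eqref{eq:dipole}.

The commutators of $r_l$ with the components of $\pi_j$ are constants, so \eqref{eq:dipole} also gives $\||r|\pi_j\psi\|\le\rC$. Using $|e^{-\i\theta_jk\cdot r}-1|\le|k||r|$ in \eqref{eq:w}, we obtain
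\begin{equation*}
w(k)\psi=-f(k)\cdot v\psi+O(|k|^{1/2})=K\zeta(k)+O(|k|^{1/2}).
\end{equation*}
Finally, $\|(L(k)-K)\zeta(k)\|\le\rC|k|\,\|\zeta(k)\|_\cD\le\rC|k|^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:overlap}
Every unit vector $\psi\in\Ker K$ satisfies $\|\psi-P_0\psi\|\le\rC|g|$.
\end{proposition}

\begin{proof}
Put $X:=K+|k|+k^2/2M$, so that $L(k)=X-k\cdot V$. The formula for $V$, the bound $|P_\ph|\le H_\ph$ and Lemma \ref{lm:standard} give, for $\xi\in\cD$,
\begin{equation*}
\|k\cdot V\xi\|\le\rC|k|\big(\|K\xi\|+\delta\|\xi\|\big)\le\rC(|k|+\delta)\|X\xi\|.
\end{equation*}
With this last constant, fix $\rho:=\min(\Lambda,(4\rC)^{-1})$ and take $\delta\le\rho$. For $0<|k|\le\rho$ the right-hand side is at most $\frac12\|X\xi\|$. Thus $L(k)$ is self-adjoint on $\cD$ by the Kato--Rellich theorem, and
\begin{equation}\label{eq:Llower}
\|L(k)\xi\|\ge\tfrac12\|X\xi\|\ge\tfrac12|k|\,\|\xi\|.
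\end{equation}

Since $\int|k|\,\|a(k)\psi\|^2\d k=(\psi,H_\ph\psi)<\infty$, the function $k\mapsto a(k)\psi\in\cH$ is defined almost everywhere and is locally integrable. If $\xi\in\cD$ has finitely many photons and $\varphi$ is bounded and supported in $|k|\le\rho$, then $a^*(\varphi)\xi\in\cD$, and the adjoint form of \eqref{eq:pull} gives
\begin{equation}\label{eq:weak}
0=(Ka^*(\varphi)\xi,\psi)=\int\overline{\varphi(k)}\Big[\big(L(k)\xi,a(k)\psi\big)+g\big(\xi,w(k)\psi\big)\Big]\d k.
\end{equation}
Let $\xi$ run through a countable family of such vectors, dense in $\cD$. As $L(k)$ is self-adjoint, we find that $a(k)\psi\in\cD$ and $L(k)a(k)\psi=-gw(k)\psi$ for almost every $|k|\le\rho$. By Lemma \ref{lm:dipole},
\begin{equation*}
L(k)\big(a(k)\psi+g\zeta(k)\big)=O(|g||k|^{1/2}),
\end{equation*}
and \eqref{eq:Llower} yields $a(k)\psi=O(|g||k|^{-1/2})$. The number $\mathcal{N}_\rho$ of photons with $|k|\le\rho$ therefore satisfies
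\begin{equation}\label{eq:number}
\|\mathcal{N}_\rho^{1/2}\psi\|^2=\int_{|k|\le\rho}\|a(k)\psi\|^2\,\d k\le\rC g^2.
\end{equation}

The operators $\mathcal{N}_\rho$, $K_0$ and $P_0$ commute. On $\Ker\mathcal{N}_\rho\cap\Ker P_0$ we have $K_0\ge\min(e_1-e_0,\rho/2)$, by Lemma \ref{lm:standard}(i). Hence $1-P_0\le\mathcal{N}_\rho+\rC K_0^2$, and the claim follows from \eqref{eq:K0psi} and \eqref{eq:number}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

We begin with the first order correction and the second order matrix. Both depend on $(P,\theta)$ but not on $g$.

\begin{lemma}\label{lm:Gamma}
There is a linear map $R:\Ran P_0\to\cD$ such that $K_0Ru=W_1u$ and $\|Ru\|_\cD\le\rC\|u\|$. The operator
\begin{equation*}
\Gamma:=P_0(W_2-W_1R)\quad\text{on }\Ran P_0
\end{equation*}
is Hermitian. Its eigenvalues $\gamma_1\le\dots\le\gamma_4$ satisfy $\gamma_2-\gamma_1\ge c$, where $c>0$ depends only on $m_\el,m_\n,\Lambda$.
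\end{lemma}

\begin{proof}
Let $w_0(k)$ and $L_0(k)$ be the operators \eqref{eq:w} and \eqref{eq:L} at $g=0$, restricted to the zero-photon sector. Thus
\begin{equation*}
L_0(k)=H_r-e_0+\omega(k),\qquad\omega(k):=|k|+\frac{k^2}{2M}-\frac{k\cdot P}{M}\ge\frac{|k|}2.
\end{equation*}
For a unit vector $u\in\Ran P_0$, $W_1u$ is the one-photon vector $k\mapsto w_0(k)u$, and $K_0$ acts on one-photon vectors as multiplication by $L_0(k)$. We define
\begin{equation*}
(Ru)(k):=L_0(k)^{-1}w_0(k)u.
\end{equation*}
This vanishes for $|k|>\Lambda$, and it is $O(|k|^{-1/2})$ by Lemma \ref{lm:dipole} applied with $g=0$ and $\psi=u$. So $Ru$ is a one-photon vector of norm at most $\rC$. It lies in $\cD$, with $K_0Ru=W_1u=O(1)$.

The vacuum expectation of $A(x)^2$ is $\int|f|^2\d k$ for every $x$. Hence, for $u,u'\in\Ran P_0$,
\begin{equation}\label{eq:Gamma}
(u',\Gamma u)=\frac{(u',u)}{2\mu}\int|f(k)|^2\,\d k-\int\big(w_0(k)u',L_0(k)^{-1}w_0(k)u\big)\,\d k,
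\end{equation}
and $\Gamma$ is Hermitian. For unit vectors the last integrand is $O(|k|^{-1}\mathbf{1}_{|k|\le\Lambda})$, so $\Gamma$ is continuous in $(P,\theta)$ by dominated convergence. It therefore suffices to show that $\gamma_1<\gamma_2$ when $P=0$ and $\theta=0$. In that case
\begin{equation*}
w_0(k)u=-\frac1\mu f(k)\cdot p_ru+\i\,S\cdot(k\wedge f(k))\,u,\qquad S:=\frac{\sigma^\el}{2m_\el}-\frac{\sigma^\n}{2m_\n}.
\end{equation*}
The first term is odd in $r$, the second is even, and $L_0(k)$ preserves parity, so \eqref{eq:Gamma} has no cross terms. The first term does not act on the spins and contributes a multiple of the identity. On the second, $L_0(k)$ acts as the number $\omega(k)$, which is now radial. Summing over polarizations and averaging over the directions of $k$, we get
\begin{equation*}
\int\frac{(k\wedge f(k))_l\,(k\wedge f(k))_{l'}}{\omega(k)}\,\d k=b\,\delta_{ll'},\qquad b:=\frac13\int\frac{|k|^2|f(k)|^2}{\omega(k)}\,\d k>0.
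\end{equation*}
Consequently
\begin{equation*}
\Gamma=\mathrm{const}-b\,S^2=\mathrm{const}'+\frac{b}{2m_\el m_\n}\,\sigma^\el\cdot\sigma^\n.
\end{equation*}
The eigenvalues of $\sigma^\el\cdot\sigma^\n$ are $-3,1,1,1$, which gives $\gamma_2-\gamma_1=2b/(m_\el m_\n)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a unit vector $u\in\Ran P_0$, set $u_g:=u-gRu\in\cD$. Since $K_0u=0$ and $K_0Ru=W_1u$,
\begin{equation*}
(H-E_0)u_g=g^2(W_2u-W_1Ru)-g^3W_2Ru.
\end{equation*}
The vectors $W_2u$, $W_1Ru$ and $W_2Ru$ are $O(1)$ by Lemmata \ref{lm:Gamma} and \ref{lm:standard}. Hence, for every vector $\xi=u+O(|g|)$,
\begin{equation}\label{eq:key}
\frac{(\xi,(H-E_0)u_g)}{(\xi,u_g)}=g^2(u,\Gamma u)+O(|g|^3).
\end{equation}

We use \eqref{eq:key} twice. Let $u_1$ be a normalized eigenvector of $\Gamma$ for $\gamma_1$. With $u=u_1$ and $\xi=u_g$, the left-hand side is a Rayleigh quotient, so
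\begin{equation*}
E-E_0\le g^2\gamma_1+\rC|g|^3.
\end{equation*}
Suppose now that $\dim\Ker(H-E)\ge2$. Then some normalized ground state $\psi$ is orthogonal to $u_1$. By Proposition \ref{prop:overlap}, $u:=P_0\psi/\|P_0\psi\|$ is well defined and $\psi=u+O(|g|)$. Moreover $u\perp u_1$. With this $u$ and $\xi=\psi$, the left-hand side of \eqref{eq:key} equals $E-E_0$, so
\begin{equation*}
E-E_0\ge g^2\gamma_2-\rC|g|^3.
\end{equation*}
For $g\ne0$ the two inequalities give $c\le\gamma_2-\gamma_1\le\rC|g|$, which is false if $\delta$ is small. The last assertion of the theorem follows because $|\theta|\le|g|^{2/3}$ in \eqref{eq:theta}.
\end{proof}

\begin{remark}
We have used $H_g(P)$ as it is printed in \cite{AF1,AF2}. If one separates the center of mass directly in the rescaled two-particle Hamiltonian of \cite{AF1}, the two masses in \eqref{eq:theta} are interchanged, and $P_\ph$ is multiplied by $\kappa=|g|^{2/3}$. The conclusion holds for this operator too. Indeed $\theta$ is arbitrary in Theorem \ref{thm:main}, and the proof is uniform in $\kappa\in[0,1]$. One replaces $P_\ph$ by $\kappa P_\ph$ throughout, and $k$ by $\kappa k$ in the recoil terms $k^2/2M$, $k\cdot V$ and $k\cdot P/M$. Then $\Gamma$ is jointly continuous in $(P,\theta,\kappa)$, and $b$ is smallest at $\kappa=1$.
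\end{remark}

\appendix

\section{}\label{section:estimates}

We recall the usual bounds on field operators (see for instance \cite[Section 2.1]{AGG}). If $\Phi$ is a component of $A(x)$ or $B(x)$, then, uniformly in $x$,
\begin{equation}\label{eq:fields}
\|\Phi\xi\|\le\rC\|(H_\ph+1)^{1/2}\xi\|,\qquad\|\Phi^2\xi\|\le\rC\|(H_\ph+1)\xi\|.
\end{equation}

\begin{lemma}\label{lm:standard}
For $\delta$ small enough and all $\xi\in\cD$, the following holds.
\begin{itemize}
\item[(i)] $K_0\ge H_r-e_0+\frac12H_\ph$, $\ \|H_\ph\xi\|\le2\|K_0\xi\|$, and $\Ker K_0=\mathbb{C}^4\otimes\phi_0\otimes\Omega$.
\item[(ii)] $\|T\xi\|\le\rC\|\xi\|_\cD$ if $T$ is $W_1$, $W_2$, or a component of $A(\theta_jr)$ or $\pi_j$.
\item[(iii)] $H$ is self-adjoint on $\cD$ and bounded below, and
\begin{equation}\label{eq:KR}
\|K_0\xi\|\le2\|K\xi\|+\rC|g|\,\|\xi\|.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
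The operators $H_r$, $H_\ph$ and $P_\ph$ commute, and $|P_\ph|\le H_\ph$. For $|P|\le M/2$, the three terms of
\begin{equation*}
K_0=(H_r-e_0)+\frac{P_\ph^2}{2M}+\Big(H_\ph-\frac{P\cdot P_\ph}{M}\Big)
\end{equation*}
are non-negative, and the last one is at least $H_\ph/2$. This proves (i). Since $|r|^{-1}$ is infinitesimally $p_r^2$-bounded, it also shows that $\|\xi\|_\cD$ is equivalent to $\|(p_r^2+P_\ph^2+H_\ph+1)\xi\|$. In particular $\|(H_\ph+1)^{1/2}p_j\xi\|\le\rC\|\xi\|_\cD$, and (ii) follows from \eqref{eq:fields}.

By (ii), $\|(H-H_0)\xi\|\le\rC|g|\,\|\xi\|_\cD$. The Kato--Rellich theorem \cite[Theorem X.12]{RS} shows that $H$ is self-adjoint on $\cD$ and that $E\ge E_0-\rC|g|$. A trial vector in $\Ran P_0$ gives $E\le E_0+\rC|g|$. Therefore $\|(K-K_0)\xi\|\le\rC|g|(\|K_0\xi\|+\|\xi\|)$, which implies \eqref{eq:KR} once $\rC|g|\le\frac12$.
\end{proof}

\end{document}
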